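\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Mat}{\mathbb M}
\newcommand{\BUN}{\mathcal B_{\leq 1}}
\newcommand{\OA}{\mathrm{OpeAlg}_p}
\newcommand{\an}{\mathrm{an}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}

\title{Universal constructions for operator algebras over the $p$-adic integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

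\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Buss, Garcia and Mukherjee that the category of $p$-adic operator algebras is complete and cocomplete. Since norms are discrete, every noncommutative polynomial attains its largest norm on some cocone, and the colimit is found inside the product of these cocones. The argument needs no duality theory, and it closes a gap in the original construction. We then recover the accompanying results on enveloping algebras, tensor products and analytic $K$-theory.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Clau{\ss}nitzer and Thom \cite{CT} proposed the locally compact group $\Qp(X)$ as a nonarchimedean substitute for $\ell^2(X)$. Buss, Garcia and Mukherjee \cite{BGM} extended this to arbitrary sets $X$ and studied the Banach $*$-algebras over $\Zp$ that act isometrically on such a group. These \emph{$p$-adic operator algebras} include analogues of group, groupoid and rotation $C^*$-algebras, and their theory is developed further in \cite{BGM2}. The structural result on which the subject rests is \cite[Theorem~1.1]{BGM}, and our purpose is to simplify its proof (see \ref{thm:limits} and \ref{thm:colimits}):

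\begin{theorem}\label{thm:main}
Every small diagram of $p$-adic operator algebras and contractive $*$-homomorphisms has a limit and a colimit.
\end{theorem}

\subsection*{Earlier work}
The proof in \cite{BGM} is built on the operator theory of Sections~3 and~4 of that article: Pontryagin self-duality, the compact subsets of $\Qp(X)$, and the existence and continuity of adjoints. It then introduces operator algebra seminorms and an enveloping functor $A\mapsto A^u$, and applies this functor to the colimit of the underlying $*$-algebras. The last step has a gap. The maps into the envelope need not be contractive, and the recipe gives the wrong answer even for a diagram with one object (Remark~\ref{rem:gap}). We know of no other proof in the literature.

\subsection*{One cocone for each polynomial}
We use two facts that are visible from the definitions. Contractions preserve the open subgroup $\Zp^X\subseteq\Qp(X)$, which makes block diagonal operators continuous. Their norms lie in $\{1,p^{-1},p^{-2},\dotsc\}\cup\{0\}$, so every supremum of norms is a maximum. For each polynomial in the elements of the diagram we pick a cocone on which it is largest. The product of the chosen cocones generates the colimit.

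No duality, compactness, auxiliary seminorm or algebraic colimit enters, and no result is quoted. The whole proof consists of Lemma~\ref{lem:entries} and Sections~\ref{sec:limits} and~\ref{sec:colimits}.

Finding a universal object inside a product is a classical idea. It underlies Freyd's adjoint functor theorem \cite[V.6]{ML} and the construction of universal $C^*$-algebras by Blackadar \cite{Bl} and Loring \cite{Lo}. Choosing one norming representation per element is familiar from the Gelfand--Naimark theorem. The block diagonal representation of a product, and hence the description of limits, is already in \cite[Lemma~6.1]{BGM}.

\subsection*{Envelopes, tensor products and $K$-theory}
Three further theorems are announced in the introduction of \cite{BGM}, and we also treat these. The first two follow quickly from the same lemmas (see \ref{prop:envelope} and \ref{thm:tensor}).

\begin{theorem}\label{thm:intro-envelope}
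Let $A$ be a $*$-algebra over $\Zp$ with a faithful representation on $\Qp(X)$. If the operator norm on $A$ is equivalent to the canonical $p$-adic norm, then $A^u$ is topologically $*$-isomorphic to the $p$-adic completion $\widehat A$. If the two norms are equal, the isomorphism is isometric.
\end{theorem}

The isometric statement is \cite[Proposition~6.9]{BGM}. In \cite[Theorem~1.2]{BGM} it is announced for norms that are merely equivalent. Example~\ref{ex:counter} shows that this literal reading is false.

\begin{theorem}\label{thm:intro-tensor}
The spatial and projective tensor products of any two $p$-adic operator algebras agree. They also agree with the maximal tensor product if the spatial norm is the canonical $p$-adic norm. This condition holds whenever both factors carry their canonical norms.
\end{theorem}

The last statement is independent of Theorem~\ref{thm:main} (see Section~\ref{sec:K}).

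\begin{theorem}\label{thm:K}
If $A$ is a $p$-adic operator algebra and $A/pA$ is regular supercoherent, then $KH_n^{\an}(A)\cong K_n(A/pA)$ for every $n\in\Z$.
\end{theorem}

For Theorem~\ref{thm:K} we claim no new method. We write out the comparison with the reduction mod $p$, which goes back to Calvo \cite{Ca}, Tamme \cite{Ta} and Mukherjee \cite{Mu}, and check that it applies to every $p$-adic operator algebra. As in \cite{BGM}, Waldhausen's theorem is quoted for the final step.

\section{Preliminaries on $p$-adic operator algebras}

Algebras are over $\Zp$ and need not be unital. Involutions are $\Zp$-linear. Norms are ultrametric and satisfy $\norm{\lambda a}=\abs{\lambda}\norm a$. The \emph{canonical $p$-adic norm} on a torsionfree, $p$-adically separated module $M$ is $\norm a_p=\inf\{p^{-n}:a\in p^nM\}$. The completion of $M$ in this norm is $\widehat M=\varprojlim M/p^nM$.

\begin{definition}
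For a set $X$, let $\Qp(X)$ be the module of functions $X\to\Qp$ with only finitely many values outside $\Zp$. It carries the group topology in which $\Zp^X$, with the product topology, is an open subgroup. It also carries the nondegenerate pairing
\[
\langle\xi,\eta\rangle=\sum_{x\in X}\bigl(\xi(x)\eta(x)+\Zp\bigr)\in\Qp/\Zp .
\]
The algebra $\BUN(\Qp(X))$ consists of the continuous $\Zp$-linear maps $T$ of $\Qp(X)$ to itself with $T(\Zp^X)\subseteq\Zp^X$. Its norm is
\[
\norm T=\sup\{\abs{(T\xi)(x)}:\xi\in\Zp^X,\ x\in X\}.
\]
\end{definition}

\begin{definition}
A \emph{representation} of a $*$-algebra $A$ is an algebra homomorphism $\pi\colon A\to\BUN(\Qp(X))$ such that
\begin{equation}\label{eq:adjoint}
\langle\pi(a)\xi,\eta\rangle=\langle\xi,\pi(a^*)\eta\rangle\qquad(a\in A,\ \xi,\eta\in\Qp(X)).
\end{equation}
A \emph{$p$-adic operator algebra} is a Banach algebra with involution that has an isometric representation. With the contractive $*$-homomorphisms as morphisms, these form the category $\OA$.
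\end{definition}

This is the category of \cite{BGM}. Indeed, \eqref{eq:adjoint} says that $\pi(a^*)$ is the adjoint of $\pi(a)$, and an isometric image of a Banach algebra is closed. Every adjoint we use is supplied by a representation, so we never need to know that adjoints exist in general.

Write $\delta_y$ for the indicator function of $y\in X$, and put $T_{x,y}=(T\delta_y)(x)$.

\begin{lemma}\label{lem:entries}
Let $\pi$ be a representation, $T=\pi(a)$ and $S=\pi(a^*)$. Then
\[
(T\xi)(x)=\sum_yT_{x,y}\,\xi(y)\quad(\xi\in\Zp^X),\qquad
\norm T=\max_{x,y}\abs{T_{x,y}},\qquad S_{x,y}=T_{y,x}.
\]
In particular, the involution of a $p$-adic operator algebra is isometric, and its nonzero norms lie in $\{1,p^{-1},p^{-2},\dotsc\}$.
\end{lemma}

\begin{proof}
The finite truncations of $\xi$ converge to $\xi$ in $\Zp^X$. Continuity of $T$ gives the first formula, and the ultrametric inequality then gives the second. Applying \eqref{eq:adjoint} to $\delta_x$ and $p^{-n}\delta_y$ yields $p^{-n}T_{y,x}\equiv p^{-n}S_{x,y}$ modulo $\Zp$ for all $n$, which is the third.
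\end{proof}

\section{The category $\OA$}

\subsection{Limits}\label{sec:limits}

\begin{lemma}\label{lem:products}
Closed $*$-subalgebras of $p$-adic operator algebras are $p$-adic operator algebras. So are Cartesian products $\prod_iA_i$ with the supremum norm.
\end{lemma}

\begin{proof}
For a subalgebra, restrict the representation. For a product, the supremum norm is at most $1$, and it is complete because each factor is. Choose isometric representations $\pi_i$ on $\Qp(X_i)$ and put $X=\bigsqcup_iX_i$. An element of $\Qp(X)$ is a family of vectors $\xi_i\in\Qp(X_i)$ with $\xi_i\in\Zp^{X_i}$ for all but finitely many $i$. As $\pi_i(a_i)$ preserves $\Zp^{X_i}$, the formula
\[
\pi(a)\xi=(\pi_i(a_i)\xi_i)_i
\]
defines a linear map of $\Qp(X)$ to itself. On the open subgroup $\prod_i\Zp^{X_i}$ it is a product of continuous maps, so it is continuous everywhere. Multiplicativity, \eqref{eq:adjoint} and $\norm{\pi(a)}=\sup_i\norm{a_i}$ all hold block by block.
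\end{proof}

\begin{theorem}\label{thm:limits}
The limit of a small diagram $(A_i)_{i\in I}$ in $\OA$ is the algebra of compatible families in $\prod_iA_i$.
\end{theorem}

\begin{proof}
The compatible families form a closed $*$-subalgebra, so Lemma~\ref{lem:products} applies. A cone $(\psi_i\colon B\to A_i)$ factors through it by the single map $b\mapsto(\psi_i(b))_i$, which is a contractive $*$-homomorphism.
\end{proof}

\subsection{Colimits}\label{sec:colimits}

Let $F$ be a $*$-algebra, and let $\mathcal C$ be a nonempty class of $*$-homomorphisms from $F$ to $p$-adic operator algebras. Every nonempty subset of $\{1,p^{-1},\dotsc\}\cup\{0\}$ has a largest element. So for each $f\in F$ we may choose a member $\sigma_f\colon F\to B_f$ of $\mathcal C$ that maximises $\norm{\sigma(f)}$ over $\sigma\in\mathcal C$. Put
\[
\iota=(\sigma_f)_{f\in F}\colon F\to\prod_{f\in F}B_f,\qquad F_{\mathcal C}=\overline{\iota(F)}.
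\]
The product is indexed by a set, and $F_{\mathcal C}$ is a $p$-adic operator algebra by Lemmas~\ref{lem:entries} and~\ref{lem:products}.

\begin{lemma}\label{lem:max}
For every $\sigma\colon F\to B$ in $\mathcal C$ there is exactly one morphism $h\colon F_{\mathcal C}\to B$ with $h\circ\iota=\sigma$.
\end{lemma}

\begin{proof}
For all $f\in F$ we have $\norm{\sigma(f)}\leq\norm{\sigma_f(f)}\leq\norm{\iota(f)}$. Hence $\iota(f)\mapsto\sigma(f)$ is a well-defined contractive $*$-homomorphism on $\iota(F)$. It extends uniquely to the closure because $B$ is complete.
\end{proof}

\begin{theorem}\label{thm:colimits}
Every small diagram $(A_i)_{i\in I}$ in $\OA$ has a colimit.
\end{theorem}

\begin{proof}
Let $F$ be the algebra of noncommutative polynomials without constant term in variables $[a]$, for $a\in\bigsqcup_iA_i$, with involution $[a]^*=[a^*]$. A cocone $\phi=(\phi_i\colon A_i\to B)$ gives a $*$-homomorphism $\ev_\phi\colon F\to B$ sending $[a]$ to $\phi_i(a)$ for $a\in A_i$. Let $\mathcal C$ be the class of all $\ev_\phi$. It is nonempty, since the zero maps form a cocone.

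Define $\iota_i\colon A_i\to F_{\mathcal C}$ by $\iota_i(a)=\iota([a])$. In each coordinate of $\prod_fB_f$, the family $(\iota_i)$ is one of the chosen cocones. So the $\iota_i$ are contractive $*$-homomorphisms and form a cocone.

Let $\phi$ be any cocone, with vertex $B$. The variables generate $F$, so a morphism $h\colon F_{\mathcal C}\to B$ satisfies $h\circ\iota_i=\phi_i$ for all $i$ if and only if $h\circ\iota=\ev_\phi$. By Lemma~\ref{lem:max} there is exactly one such $h$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Enveloping algebras}

For a $*$-algebra $A$, let $\mathcal C$ be the class of all $*$-homomorphisms from $A$ to $p$-adic operator algebras. Then $A_{\mathcal C}$ is the completion of $A$ in the seminorm $\norm a_u=\max_{\sigma\in\mathcal C}\norm{\sigma(a)}$. This is the \emph{enveloping algebra} $A^u$ of \cite{BGM}, and Lemma~\ref{lem:max} is its universal property.

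\begin{remark}\label{rem:gap}
The proof of \cite[Corollary~6.18]{BGM} identifies the colimit of a diagram with the envelope of its algebraic colimit. Consider the diagram with the single object $A=p\Zp\subseteq\Zp$ and its identity morphism. Its colimit is $A$, where all norms are at most $p^{-1}$. As observed in \cite[Example~6.10]{BGM}, sending $p$ to the $p\times p$ matrix of ones is a representation of $A$, so $\norm p_u=1$. Thus $A^u\not\cong A$ in $\OA$. Maximising over cocones avoids the problem, because contractivity is part of the definition of a cocone.
\end{remark}

\begin{proposition}\label{prop:envelope}
For every representation $\pi$ of a torsionfree, $p$-adically separated $*$-algebra $A$,
\[
\norm{\pi(a)}\leq\norm a_u\leq\norm a_p\qquad(a\in A).
\]
\end{proposition}

\begin{proof}
The first inequality is the definition of $\norm{\cdot}_u$. If $a=p^nb$ and $\sigma\in\mathcal C$, then $\norm{\sigma(a)}=p^{-n}\norm{\sigma(b)}\leq p^{-n}$.
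\end{proof}

If the outer two norms are equivalent, or equal, then so are all three. Passing to completions proves Theorem~\ref{thm:intro-envelope}. We now show that equivalence does not suffice for the isometric conclusion.

\begin{example}\label{ex:counter}
Let $R$ be the algebra of $\N\times\N$ matrices over $\Zp$ with finitely many nonzero entries in each row and column, with transposition as involution. Matrix multiplication represents $R$ on $\Qp(\N)$, and the operator norm is the canonical norm of $R$. Let $J=pR+\Mat_\infty(\Zp)$, where $\Mat_\infty$ denotes finite matrices, and put
\[
A=\{(S,T)\in R\times R:S-T\in J\},\qquad e=(p,0)\in A.
\]
Since $p(R\times R)\subseteq A$, the operator norm satisfies $\norm a\leq\norm a_p\leq p\norm a$ on $A$. So $A^u=\widehat A$ as algebras. Since $1\notin J$, we have $e\notin pA$, and hence $e\notin pA^u$. We claim that $\norm e_u<1$. The norm of $A^u$ is then not its canonical norm, so $A^u$ is not isometrically isomorphic to $\widehat A$.

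Suppose that $\pi(e)_{x,y}$ is a unit for some representation $\pi$ of $A$. Define
\[
\varphi\colon R\to\Fp,\qquad\varphi(T)=\pi(pT,0)_{x,y}\bmod p.
\]
Then $\varphi(1)\neq0$, and $\varphi(J)=0$ because $(pT,0)\in pA$ for $T\in J$. Fix a bijection $\beta\colon\N^2\to\N$. For $n\in\N$ and $E\subseteq\N$, define $s_n,T_E\in R$ by
\[
s_n\delta_k=\delta_{\beta(n,k)},\qquad
T_E\,\delta_{\beta(n,k)}=\begin{cases}\delta_k&\text{if }n\in E\text{ and }k\geq n,\\0&\text{otherwise.}\end{cases}
\]
Modulo $J$, the product $T_Es_n$ is $1$ if $n\in E$ and $0$ otherwise. From $(pT_Es_n,0)=(T_E,T_E)(ps_n,0)$ we obtain
\begin{equation}\label{eq:count}
1_E(n)\,\varphi(1)=\sum_z\pi(T_E,T_E)_{x,z}\;\pi(ps_n,0)_{z,y}\bmod p .
\end{equation}
By Lemma~\ref{lem:entries}, applied with $\xi$ constant, all rows and columns of these operators tend to zero. They are therefore finitely supported mod $p$. So the second factors in \eqref{eq:count}, for all $n$, are supported mod $p$ on one countable set $Z$. The row $(\pi(T_E,T_E)_{x,z}\bmod p)_{z\in Z}$ can take only countably many values. By \eqref{eq:count} it determines the arbitrary subset $E\subseteq\N$, a contradiction.
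\end{example}

\section{Tensor products}

Let $A$ and $B$ be $p$-adic operator algebras, represented isometrically on $\Qp(X)$ and $\Qp(Y)$. By the proof of Lemma~\ref{lem:products}, both act on $\Qp(X\times Y)$ by block diagonal operators. The actions commute, since the product of $a$ and $b$ in either order has entries $a_sb_t$, for $s\in X^2$ and $t\in Y^2$. The resulting representation of $A\otimes B$ defines the \emph{spatial norm} $\norm{\cdot}_{\min}$.

The \emph{projective norm} $\norm w_\pi$ is the infimum of $\max_i\norm{a_i}\norm{b_i}$ over all expressions $w=\sum_ia_i\otimes b_i$. The \emph{maximal tensor product} is $(A\otimes B)^u$. The next proof uses orthogonal systems, as \cite[Proposition~7.7]{BGM} does following Clau{\ss}nitzer, but it needs no hypothesis on $A$ or $B$.

\begin{theorem}\label{thm:tensor}
For all $w\in A\otimes B$,
\[
\norm w_\pi=\norm w_{\min}\leq\norm w_u\leq\norm w_p .
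\]
If $A$ and $B$ carry their canonical $p$-adic norms, all four norms are equal.
\end{theorem}

\begin{proof}
The ultrametric inequality gives $\norm w_{\min}\leq\norm w_\pi$. For the converse, write $w=\sum_{i=1}^ra_i\otimes b_i$. Among all entries of all $a_i$, pick one of largest absolute value, say $(a_1)_{s_1}$. Subtract $\Zp$-multiples of $a_1$ from the other $a_i$ to clear position $s_1$, and adjust $b_1$ so that $w$ is unchanged. Repeat with $a_2,\dotsc,a_r$, discarding zero terms. We arrive at an expression with
\[
\abs{(a_i)_{s_i}}=\norm{a_i},\qquad(a_j)_{s_i}=0\quad(j>i).
\]
Now $\norm{\sum_i\lambda_ia_i}=\max_i\abs{\lambda_i}\norm{a_i}$ for all $\lambda_i\in\Zp$, as one sees from the entry at $s_i$ for the first $i$ attaining the maximum. Therefore
\[
\norm w_{\min}=\max_t\Bigl\lVert\sum_i(b_i)_t\,a_i\Bigr\rVert=\max_i\norm{a_i}\norm{b_i}\geq\norm w_\pi .
\]
In particular the spatial representation is faithful, and Proposition~\ref{prop:envelope} gives the two inequalities. If $A$ and $B$ carry their canonical norms, then $\norm w_p\leq\max_i\norm{a_i}_p\norm{b_i}_p=\norm w_{\min}$.
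\end{proof}

Theorem~\ref{thm:intro-tensor} follows by completing. If the spatial and canonical norms are only equivalent, the three completions still agree as topological $*$-algebras.

\section{Analytic $K$-theory}\label{sec:K}

Every $p$-adic operator algebra $A$ is torsionfree and $p$-adically complete, whether or not its norm is the canonical one. Indeed, $\bigcap_np^nA=0$, every series $\sum_kp^ka_k$ converges in norm, and its $n$-th tail lies in $p^nA$. All subsets of $A$ are bounded.

We recall the definitions of \cite[Section~6]{Mu} for algebras $R$ of this kind. Put $R[\Delta^q]=R[t_0,\dotsc,t_q]/(\sum_it_i-1)$. Let $R\langle\Delta^q\rangle^\dagger$ be the subring of its $p$-adic completion formed by the series
\[
\sum_{k\geq0}p^kf_k,\qquad f_k\in R[\Delta^q],\quad\deg f_k\leq c(k+1)\text{ for some }c.
\]
For a ring $S$, let $\GL(S)$ be the group of invertible matrices $1+x$ with $x\in\Mat_\infty(S)$. For $n\geq1$, set
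\[
KV_n(S)=\pi_{n-1}\GL(S[\Delta^\bullet]),\qquad KV^{\an}_n(R)=\pi_{n-1}\GL(R\langle\Delta^\bullet\rangle^\dagger).
\]
Let $\Gamma$ be Karoubi's cone ring of $\Z$ and $\Sigma=\Gamma/\Mat_\infty$. These are torsionfree rings, and we write $\Sigma S=\Sigma\otimes S$. Weibel's homotopy $K$-theory is matrix stable and satisfies
\[
KH_n(S)=\varinjlim_mKV_{n+m}(\Sigma^mS),
\]
with structure maps induced by the cone extensions $\Mat_\infty\to\Gamma\to\Sigma$; see \cite[Section~5]{Co}. Analytic $K$-theory is the stabilised, $p$-adically completed version:
\[
KH_n^{\an}(A)=\varinjlim_mKV^{\an}_{n+m}(R_m),\qquad R_m=(\Sigma^m\Mat_\infty A)^{\wedge}.
\]

\begin{lemma}\label{lem:reduction}
For a torsionfree, $p$-adically complete algebra $R$, reduction mod $p$ is a weak equivalence $\GL(R\langle\Delta^\bullet\rangle^\dagger)\to\GL((R/pR)[\Delta^\bullet])$.
\end{lemma}

\begin{proof}
Put $S_q=R\langle\Delta^q\rangle^\dagger$, so that $S_q/pS_q=(R/pR)[\Delta^q]$. Let $x$ be a finite matrix over $S_q$ with growth constant $c$. Then $x^j=\sum_kp^kg_{j,k}$ with $\deg g_{j,k}\leq c(j+k)$. Hence $\sum_{j\geq1}(-px)^j$ is again a matrix over $S_q$, and $1+px$ is invertible.

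It follows that every lift of an invertible matrix is invertible. The reduction map is thus a surjection of simplicial groups, hence a Kan fibration, with kernel $1+p\Mat_\infty(S_\bullet)$. As a simplicial set, the kernel is $\Mat_\infty(S_\bullet)$. This is contracted by multiplication with the $1$-simplex $t_0\in\Z[\Delta^1]$, whose endpoints are $0$ and $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:K}]
We have $R_m/pR_m=\Sigma^m\Mat_\infty(A/pA)$, and the completed cone extensions reduce mod $p$ to the algebraic ones. The isomorphisms of Lemma~\ref{lem:reduction} are natural, so they pass to the colimit:
\[
KH_n^{\an}(A)\cong KH_n(\Mat_\infty(A/pA))\cong KH_n(A/pA).
\]
A regular supercoherent ring $S$ is $K$-regular, that is, $K_n(S)\cong K_n(S[t_1,\dotsc,t_q])$ for all $n$ and $q$; see \cite[Theorem~4]{Wa} and \cite[Section~7]{ABC}. For a $K$-regular ring, $K_n(S)\cong KH_n(S)$ for all $n$ by \cite{We}. Take $S=A/pA$.
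\end{proof}

\end{document}
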